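\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linktocpage=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathbb H}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title[Santal\'o's problem for large area]{Santal\'o's problem for convex bodies of large area in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52A55, 52A40, 53C42}
\keywords{Santal\'o's problem, Minkowski inequality, total mean curvature, hyperbolic space, support measure}

\begin{abstract}
Santal\'o's problem asks for the convex sets in $\HH^3$ with the least total mean curvature $M$ for a given boundary area $S$. We solve it for all sufficiently large $S$. We prove that $M^2\geq2\pi^3S+\pi^2S^2/4$ in this range, with equality precisely for totally geodesic disks. An integral formula splits $M-\pi S/2$ into a main term and a nonnegative defect. Using support measures, we show that a competitor to the disk is close to a plane in a suitable Klein model and that its width is negligible compared with the defect. The Cauchy--Schwarz inequality on the normal cones along the rim then bounds the oscillation of the rim by the defect, with the sharp constant.
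\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be the area and $M=\int(\kappa_1+\kappa_2)\,dA$ the total mean curvature of a closed convex surface. In $\mathbb R^3$, Minkowski's inequality $M^2\geq16\pi S$ shows that spheres minimize $M$ at fixed area. See Schneider~\cite{schneider} for this inequality and its place among the Alexandrov--Fenchel inequalities.

In 1963 Santal\'o~\cite{santalo63} asked whether the same is true in $\HH^3$, where geodesic spheres satisfy $M^2=16\pi S+4S^2$. Naveira and Solanes found that it is not; see~\cite{natario} and~\cite[Note~1.3]{gs}. A totally geodesic disk of radius $r$, with both faces counted in the area, has
\begin{equation}\label{eq:disk}
 S=4\pi(\cosh r-1),\qquad M=2\pi^2\sinh r=\sqrt{2\pi^3S+\tfrac{\pi^2}4S^2}.
\end{equation}
It beats the sphere when $S>8\pi(\pi^2-8)/(16-\pi^2)\approx7.665$. A minimizer among compact convex sets exists for every $S$. To identify it is \emph{Santal\'o's problem}~\cite{hong}.

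Spheres are optimal among horospherically convex surfaces, by Ge, Wang and Wu~\cite{gww} and Wang and Xia~\cite{wx}. They are also optimal among all convex surfaces if $M$ is replaced by the quermassintegral $M-2V$, where $V$ is the enclosed volume. This is due to Brendle, Guan and Li~\cite{bgl}, and Wei and Zhang~\cite{wz} recently proved all comparisons between the quermassintegrals of convex bodies in every dimension. For $M$ itself, Gallego and Solanes~\cite{gallego} proved $M>S$. Ghomi and Spruck~\cite{gs} obtained $M^2\geq16\pi S+2S^2$ and noted that the coefficient of $S^2$ cannot be raised beyond $\pi^2/4$. Hong~\cite{hongsharp} improved their inequality by a term depending on the volume.

The closest earlier work is that of Hong~\cite{hong}. He records Guan's observation that a minimizer is a disk if it is flat and a ball if it is $C^2$ and strictly convex, and Guan's suggestion that one of these two sets is always optimal. Hong disproves the suggestion on an interval of areas, using balls truncated by two planes, and shows that a minimizer has no vertices. These results do not identify the minimizer for any value of $S$.

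We show that the disk is the only minimizer once the area is large.

\begin{thm}\label{thm:main}
There is $S_0>0$ such that every compact convex set $\Omega\subset\HH^3$ with boundary area $S\geq S_0$, total mean curvature $M$ and volume $V$ satisfies
\begin{equation}\label{eq:main}
 M\geq\sqrt{2\pi^3S+\tfrac{\pi^2}4S^2}+\frac{V}{S^2}.
\end{equation}
For each $S\geq S_0$, the minimizers of $M$ among compact convex sets of boundary area $S$ are precisely the totally geodesic disks.
\end{thm}

No symmetry or regularity is assumed. The theorem confirms Guan's suggestion for large area. In the same range it gives the inequality of Ghomi and Spruck in $\HH^3$ with the optimal coefficient $\pi^2/4$. The proof uses compactness and does not give a value of $S_0$. Some restriction on the area is necessary, and we do not determine the minimizers for $S<S_0$.

\subsection{Outline of the proof}

Our approach shares some features with that of Wei and Zhang~\cite{wz}. In place of a curvature flow, they admit nonsmooth and lower-dimensional extremal sets and describe them by support measures. They build competitors in the Klein model. Their main estimate comes from Newton's inequalities and the Cauchy--Schwarz inequality on the cone of normals at a boundary point. In our problem the extremal set is itself degenerate and has a half circle of normals at each point of its rim. We do not use their Euler--Lagrange inequality. An integral formula takes its place.

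Put $\E=M-\pi S/2$. The disk of radius $r$ has $\E=2\pi^2(1-e^{-r})$. If $\rho$ is the distance from an interior point, then
\[
 \E=\frac\pi2\int_{\partial\Omega}(\coth\rho-1)\,dA+Q,
\]
where the defect $Q$ is nonnegative. Consider a sequence of counterexamples with $S\to\infty$. We classify the flat local limits on which the defect vanishes. This gives Klein models in which the bodies converge to the unit disk. Let $t$ be the Euclidean width of a body in such a model, and let $R(\varphi)$ be its largest hyperbolic radius at azimuth $\varphi$. Then
\[
 \E\geq2\pi^2-\pi\int_0^{2\pi}e^{-R}\,d\varphi+Q-Ct.
\]

Two lower bounds for $Q$ complete the proof. The first is $Q/t\to\infty$, which absorbs every error caused by the lack of flatness. We obtain it by contracting the body in the Klein model and comparing it with its projection. The second says, in a weak form, that
\[
 Q\geq(4\pi-o(1))\int_0^{2\pi}\bigl((e^{-R/2})'\bigr)^2d\varphi .
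\]
Here we apply the Cauchy--Schwarz inequality with a weight that is optimal on the half circle of normals. With a suitable choice of center, these bounds first force the rim to be nearly circular and then give the exact inequality.

The integral formula is of Minkowski type. The use of the distance function to obtain sharp isoperimetric bounds in hyperbolic space goes back at least to Choe and Gulliver~\cite{cg}. The angle of the normal serves as a weight in the work of Dalphin, Henrot, Masnou and Takahashi~\cite{dhmt} on surfaces of revolution. Lemma~\ref{lem:circle} is a centered variant of an inequality of Exner, Harrell and Loss~\cite{ehl}, and the last step is an expansion in the manner of Fuglede~\cite{fuglede}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains background material, the integral formula and an inequality on the circle. In Section~\ref{sec:reduction} we choose the Klein model. The two bounds for the defect are proved in Sections~\ref{sec:width} and~\ref{sec:rim}, and Section~\ref{sec:proof} combines them.

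\subsection{AI Declaration}

This paper was written by the AI model Claude and has not been refereed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Support measures}

The local Steiner formula of Kohlmann~\cite{kohlmann} assigns to a compact convex set $\Omega\subset\HH^3$ two measures $\Phi_2$ and $\Phi_1$ on the unit tangent bundle. They are carried by the outer unit normals of $\Omega$ and have masses $S$ and $M$. For a smooth boundary they are $dA$ and $H\,dA$, where $H=\kappa_1+\kappa_2$. They are locally determined and weakly continuous under Hausdorff convergence, including when the limit has no interior~\cite[\S2.2]{wz}. By intersecting with large balls, the same holds on compact sets when closed convex sets converge locally.

If $K$ is a two-dimensional convex set, then $\Phi_2$ is the area measure of $K$, taken with each of the two unit normals. The measure $\Phi_1$ is arclength on the relative boundary times angle on the half circle of outer normals. Thus $S=2\area(K)$ and $M=\pi L$, where $L$ is the perimeter. The isoperimetric inequality in $\HH^2$ (see~\cite{osserman}) states that
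\begin{equation}\label{eq:planar}
 L^2\geq4\pi\area(K)+\area(K)^2,
\end{equation}
with equality only for disks. If $K$ is one-dimensional, then $\Phi_2=0$ and $\Phi_1\ne0$.

The nearest point projection onto a convex set is $1$-Lipschitz. Hence $S$ is monotone under inclusion, and a convex surface has area at most $4\pi\sinh^2T$ inside any ball of radius $T$.

\subsection{An integral formula}

Let $\Sigma=\partial\Omega$ be smooth and convex, with outer unit normal $\nu$ and second fundamental form $\mathrm{II}$. Fix $o\in\operatorname{int}\Omega$ and put $\rho=d(o,\cdot)$. Let $\theta\in[0,\pi/2)$ be the angle between $\nu$ and $\nabla\rho$. Where $\theta>0$, write $\nabla^\Sigma\rho=\sin\theta\,e$, let $\tau$ be a unit tangent vector orthogonal to $e$, and set $\kappa=\mathrm{II}(\tau,\tau)\geq0$. Put
\[
 q(\theta)=\frac\theta{\sin\theta}+\cos\theta-\frac\pi2,\qquad
 dQ=\bigl((1-\theta\cot\theta)\kappa+q(\theta)\coth\rho\bigr)\,dA .
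\]
We also write $Q$ for the total mass of this measure.

The function $q(\theta)\sin\theta$ vanishes at $0$ and $\pi/2$ and has derivative $\cos\theta\,(2\cos\theta-\pi/2)$. It is therefore positive between these points. Since $q(0)>0$ and $q\sim\frac\pi4\cos^2\theta$ at $\pi/2$,
\begin{equation}\label{eq:q}
 C^{-1}\cos^2\theta\leq q(\theta)\leq C\cos^2\theta\qquad(0\leq\theta\leq\pi/2).
\end{equation}
The function $1-\theta\cot\theta$ is increasing and is at least $\theta^2/3$.

\begin{lemma}\label{lem:identity}
For every $\chi\in C^1(\HH^3)$,
\begin{equation}\label{eq:local}
 \int_\Sigma\chi H\,dA=\int_\Sigma\chi\,dQ+\int_\Sigma\Bigl(\frac\pi2\chi\coth\rho+\frac\theta{\sin\theta}\,d\chi(\nabla^\Sigma\rho)\Bigr)dA .
\end{equation}
In particular,
\begin{equation}\label{eq:global}
 \E:=M-\frac\pi2S=\frac\pi2\int_\Sigma(\coth\rho-1)\,dA+Q .
\end{equation}
\end{lemma}

\begin{proof}
Put $u=\cos\theta$. The Hessian of $\rho$ is $\coth\rho\,(g-d\rho^2)$, so
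\begin{equation}\label{eq:du}
 \Delta_\Sigma\rho=(1+u^2)\coth\rho-uH,\qquad
 du=\mathrm{II}(\nabla^\Sigma\rho,\cdot)-u\coth\rho\,d\rho .
\end{equation}
The function $f(u)=\theta/\sin\theta$ is smooth on $[0,1]$ and satisfies $(1-u^2)f'=uf-1$. Since $H=\mathrm{II}(e,e)+\kappa$, we get
\[
 \operatorname{div}_\Sigma(f\nabla^\Sigma\rho)=(f+u)\coth\rho+(1-uf)\kappa-H .
\]
Multiply by $\chi$ and integrate.
\end{proof}

The solid angle seen from $o$ is $\cos\theta\sinh^{-2}\rho\,dA$, and $\int_0^\rho\sinh^2s\,ds\leq\frac12\sinh^2\rho$. Hence
\begin{equation}\label{eq:volume}
 V\leq\frac12\int_\Sigma\cos\theta\,dA\leq\min\bigl\{S/2,\ C\sqrt{SQ}\bigr\}.
\end{equation}

\subsection{The Klein model}

In the Klein model centered at $o$ we have $|x|=\tanh\rho$. The volume element is $\cosh^4\rho\,dx$, and the dual metric is $(1-|x|^2)(I-x\otimes x)$. Let $N$ be the Euclidean outer unit normal of $\Sigma$ and put $h=x\cdot N$. A subscript $E$ marks Euclidean quantities. The form $\mathrm{II}$ equals $\mathrm{II}_E$ divided by the hyperbolic norm $\sqrt{1-h^2}/\cosh\rho$ of the covector $N$; see~\cite[\S4.2]{wz}. It follows that
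\begin{equation}\label{eq:klein}
\begin{aligned}
 dA&=\cosh^3\rho\,\sqrt{1-h^2}\,dA_E,&\qquad \kappa\,dA&=\cosh^2\rho\;\kappa_E\,dA_E,\\
 \tan\theta&=\cosh\rho\,\tan\theta_E,& \sinh\rho\cos\theta&=h/\sqrt{1-h^2}.
\end{aligned}
\end{equation}

For a compact convex set $K\ni o$, the quantity $M-2V$ is the invariant measure of the planes meeting $K$~\cite[Ch.~17]{santalo}. In terms of the Euclidean support function $h_K$,
\begin{equation}\label{eq:crofton}
 M(K)-2V(K)=2\int_{\mathbb S^2}\Psi(h_K(u))\,du,\qquad \Psi(s)=\int_0^s\frac{d\sigma}{(1-\sigma^2)^2}.
\end{equation}
The function $\Psi$ is increasing and convex on $[0,1)$.

\subsection{An inequality on the circle}

For functions on $\mathbb S^1=\mathbb R/2\pi\mathbb Z$, let $\av\cdot$ denote the mean and $\|\cdot\|$ the norm of $L^2(d\varphi)$. For $Y>0$ put
\[
 \mathcal D(Y)=\av{Y^2}-\av{Y^{-2}}^{-1}\geq0 .
\]
Suppose that $Y=1+z$, where $\av z=0$ and $|z|\leq\zeta<1$, and let $v=\av{z^2}$. Since $Y^{-2}=1-2z+z^2(3+2z)/(1+z)^2$,
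\begin{equation}\label{eq:Dbound}
 \mathcal D(Y)\leq v+\frac{c\,v}{1+c\,v},\qquad c=\frac{3-2\zeta}{(1-\zeta)^2}.
\end{equation}

\begin{lemma}\label{lem:circle}
Let $Y\in H^1(\mathbb S^1)$ be nonnegative and not identically zero. Suppose that $\av{Y^2e^{i\varphi}}=0$ and $4\av{Y'^2}\leq\av{Y^2}$. Then $\min Y>0$. If also $4\av{Y'^2}\leq\mathcal D(Y)$, then $Y$ is constant.
\end{lemma}

\begin{proof}
Normalize so that $Y=1+z$ with $\av z=0$. Put $v=\av{z^2}$ and $\sigma^2=\av{z'^2}$, and let $z_k$ be the Fourier coefficients of $z$. The centering condition gives $|z_1|\leq v/2$. From $v\leq\sigma^2$ and $4\sigma^2\leq1+v$ we get $v\leq1/3$. Therefore
\[
 v\leq\tfrac14\sigma^2+\tfrac32|z_1|^2\leq\tfrac14\sigma^2+\tfrac18v,\qquad\text{so}\qquad v\leq\tfrac27\sigma^2 .
\]
This gives $\sigma^2\leq7/26$ and $v\leq1/13$. Since $\sum_{|k|\geq2}k^{-2}<1.3$,
\[
 \max|z|\leq v+\sqrt{1.3}\,\sigma<0.7,
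\]
and hence $Y>0$.

Now assume that $4\sigma^2\leq\mathcal D(Y)$. By \eqref{eq:Dbound} with $c\leq18$, we have $\mathcal D(Y)\leq\frac1{13}+\frac{18}{31}<\frac23$. Thus $\sigma^2\leq1/6$, $v\leq1/21$ and $\max|z|<0.55$. Using \eqref{eq:Dbound} again with $c\leq10$, we find $4\sigma^2\leq11v\leq\frac{22}7\sigma^2$. So $\sigma=0$.
\end{proof}

\section{Reduction to nearly flat bodies}\label{sec:reduction}

Suppose that \eqref{eq:main} fails for sets of arbitrarily large area. Compact convex sets can be approximated by smooth strictly convex bodies in the Klein model, and $M$, $S$, $V$ are continuous. Hence there are smooth strictly convex bodies $\Omega_j$ with $S_j\to\infty$ and
\begin{equation}\label{eq:counter}
 \E_j<2\pi^2(1-e^{-r_j})+V_j/S_j^2,\qquad\text{where } S_j=4\pi(\cosh r_j-1).
\end{equation}
Since $V_j/S_j^2\leq1/(2S_j)$ and $2\pi^2e^{-r_j}\geq4\pi^3/(S_j+4\pi)$, for large $j$ we have
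\begin{equation}\label{eq:twopi}
 \E_j\leq2\pi^2 .
\end{equation}
We keep this sequence for the rest of the paper, pass to subsequences freely, and usually omit the index $j$. Constants are independent of $j$, and $o(1)$ refers to $j\to\infty$.

A \emph{frame} for $\Omega$ is a Klein model centered at a point $o\in\operatorname{int}\Omega$, rotated so that the Euclidean width of $\Omega$ is least in the $x_3$-direction. Let $t$ be this width, so that $|x_3|\leq t$ on $\Omega$. Write $x=(x',x_3)$ and $P=\{x_3=0\}$, and let $\varphi$ be the argument of $x'$. The map $x\mapsto x'$ is the hyperbolic orthogonal projection onto $P$. Let $D$ be the image of $\Omega$, and let $R_D(\varphi)$ be its hyperbolic radial function about $o$. Put
\[
 a=\min R_D,\qquad R(\varphi)=\max\{\rho(x):x\in\Omega\text{ has azimuth }\varphi\},
\]
so that
\begin{equation}\label{eq:RRD}
 \tanh^2R_D\leq\tanh^2R\leq\tanh^2R_D+t^2 .
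\end{equation}
For $s\in\operatorname{int}D$ define
\[
 m(s)=\int_{P\setminus D}\bigl(\coth d(s,\cdot)-1\bigr)\,dA .
\]
In particular, $m(o)=\int_0^{2\pi}e^{-R_D}d\varphi$.

\begin{pro}\label{prop:frame}
There are frames for the bodies $\Omega_j$ such that $t\to0$, $a\to\infty$, and
\begin{gather}
 m(s)\geq m(o)-Ct\qquad\text{for $s\in P$ with }d(s,o)\leq1,\label{eq:center}\\
 \E\geq2\pi^2-\pi\int_0^{2\pi}e^{-R}\,d\varphi+Q-Ct .\label{eq:basic}
\end{gather}
\end{pro}

We first identify the flat limits on which the defect vanishes.

\begin{lemma}\label{lem:limit}
Let $Q_j$ be the defect measure of $\Omega_j$ with respect to a point $o_j\in\operatorname{int}\Omega_j$. Let $x_j$ satisfy
\[
 d(x_j,\Omega_j)\to0,\qquad d(x_j,o_j)\to\infty,\qquad Q_j(B_T(x_j))\to0\quad\text{for every }T.
\]
Move $x_j$ to a fixed point by isometries, and suppose that $o_j$ converges to an ideal point $\xi$ and that $\Omega_j\to K$ locally. If $K$ has no interior, then it is a plane with $\xi$ on its ideal boundary, or a closed horodisk centered at $\xi$ in such a plane.
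\end{lemma}

\begin{proof}
The set $K$ contains the ray from each of its points to $\xi$. After subtracting constants, the functions $d(o_j,\cdot)$ converge in $C^1_{\rm loc}$ to a Busemann function $b$, and $\nabla b$ is tangent to the span of $K$. For compactly supported $\chi$, formula \eqref{eq:local} passes to the limit and gives
\[
 \int\chi\,d\Phi_1(K)=\frac\pi2\int\bigl(\chi+d\chi(\nabla b)\bigr)\,d\Phi_2(K).
\]
This excludes $\dim K=1$. If $\dim K=2$, then $\Delta b=1$ in the plane of $K$. The divergence theorem turns the identity into
\[
 \int_{\partial K}\chi\,ds=\int_{\partial K}\chi\,db(\mathbf n)\,ds,
\]
where $\mathbf n$ is the outer conormal. Hence $\mathbf n=\nabla b$ almost everywhere on $\partial K$. Every component of $\partial K$ is then a horocycle centered at $\xi$, and the claim follows by convexity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:frame}]
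Start with arbitrary interior points $o_j$. By \eqref{eq:global} and \eqref{eq:twopi} we have $Q\leq2\pi^2$, and so $V\leq C\sqrt S$ by \eqref{eq:volume}. Fubini's theorem and the area bound in balls give, for each $T$,
\[
 \frac1S\int_\Sigma\Bigl(Q(B_T(x))+V(\Omega\cap B_1(x))+\mathbf 1_{\{\rho(x)\leq T\}}\Bigr)dA(x)\leq\frac{C_T(1+\sqrt S)}S\longrightarrow0 .
\]
We can therefore choose $x_j\in\Sigma_j$ as in Lemma~\ref{lem:limit} so that the limit has no interior. The limit is a plane or a horodisk, and thus contains disks of arbitrarily large radius. By a diagonal argument there are new interior points about which $\Omega_j$ converges locally to a plane. In the Klein models centered at these points, $\Omega_j$ converges to a closed unit disk. Hence the infimum of $m(o)+t$ over all frames tends to zero.

For a fixed body, the infimum of $t$ over all frames is positive. Choose a frame with
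\begin{equation}\label{eq:choice}
 m(o)+t\leq\inf\bigl(m(o)+t\bigr)+\inf t .
\end{equation}
Then $t\to0$ and $m(o)\to0$. Since $D$ is convex, $a\to\infty$.

To prove \eqref{eq:center}, take an interior point $o'$ of $\Omega$ that projects to $s$. First translate along $P$ so that $s$ becomes the origin. The body then lies in $\{|x_3|\leq Ct\}$. Let $D_s$ be its projection, which contains the disk of Euclidean radius $1/2$. Next move $o'$ to the origin by the isometry
\[
 x\mapsto\frac{(\sqrt{1-\beta^2}\,x',\;x_3-\beta)}{1-\beta x_3},\qquad|\beta|\leq Ct .
\]
The width in a unit direction $(u',u_3)$ is now at least $|u'|-Ct$. So the least width is at most $Ct$, and its direction makes an angle $O(t)$ with the $x_3$-axis. Rotate this direction onto the axis. The last two maps change the coordinate $x'$ of each point of the body by $O(t^2)$. Thus the Euclidean radial function $k$ of the new projection differs from that of $D_s$ by $O(t^2)$. The function $e^{-\artanh k}=\sqrt{(1-k)/(1+k)}$ is H\"older continuous with exponent $1/2$. It follows that the new frame has $m=m(s)+O(t)$ and width $O(t)$. Now \eqref{eq:choice} gives \eqref{eq:center}.

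Finally, let $\ell(\rho)$ be the length of the radial projection of $\Sigma\cap\partial B_\rho(o)$ to the unit sphere. If $\tanh\rho>t$, every meridian with $R(\varphi)>\rho$ meets this curve at least twice. On the curve, the sine of the latitude is at most $t\coth\rho$ in absolute value. Therefore
\[
 \ell(\rho)\geq2\,(1-t^2\coth^2\rho)_+\,\bigl|\{\varphi:R(\varphi)>\rho\}\bigr| .
\]
By the coarea formula,
\[
 \int_\Sigma(\coth\rho-1)\,dA\geq\int_0^\infty e^{-\rho}\ell(\rho)\,d\rho\geq2\int_0^{2\pi}(1-e^{-R})\,d\varphi-Ct .
\]
Together with \eqref{eq:global}, this proves \eqref{eq:basic}.
\end{proof}

From now on we work in these frames.

\section{The width and the defect}\label{sec:width}

The error term in \eqref{eq:basic} is of order $t$. We show that the defect absorbs it.

\begin{pro}\label{prop:width}
We have $t=o(Q)$.
\end{pro}

\begin{proof}
Fix $\lambda\in(3/4,1)$. In Klein coordinates let $\Omega_\lambda=\lambda\Omega$, with boundary $\Sigma_\lambda$ and projection $D_\lambda=\lambda D$. In this proof $C$ does not depend on $\lambda$, while the $o(1)$ terms may.

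\emph{Step 1: contraction controls the defect.}
The contraction preserves $\theta_E$, decreases $\rho$, and multiplies $\kappa_E\,dA_E$ by $\lambda$. By \eqref{eq:klein}, it decreases $(1-\theta\cot\theta)\kappa\,dA$ pointwise. If $du$ is the solid angle seen from $o$, then
\[
 \coth\rho\,\cos^2\theta\,dA=\frac{\sinh\rho\cosh\rho}{\sqrt{1+\cosh^2\rho\,\tan^2\theta_E}}\,du,
\]
which also decreases. By \eqref{eq:q}, $Q(\Omega_\lambda)\leq CQ$.

\emph{Step 2: comparison with the projection.}
Let $\bar u$ be the reflection of $u$ in $P$. Then $h_{\Omega_\lambda}(u)+h_{\Omega_\lambda}(\bar u)\geq2h_{D_\lambda}(u)$. By \eqref{eq:crofton} and the convexity of $\Psi$,
\[
 M(\Omega_\lambda)-2V(\Omega_\lambda)\geq M(D_\lambda)\geq\pi\int_{D_\lambda}\coth\rho\,dA .
\]
The last inequality holds because $\Delta\rho=\coth\rho$ in $P$ and $M(D_\lambda)$ is $\pi$ times the perimeter. Applying \eqref{eq:global} to $\Omega_\lambda$, we get
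\begin{equation}\label{eq:VJ}
 2V(\Omega_\lambda)\leq CQ+\frac\pi2J,\qquad J=\int_{\Sigma_\lambda}\coth\rho\,dA-2\int_{D_\lambda}\coth\rho\,dA .
\end{equation}

\emph{Step 3: $J\leq CQ+o(t)$.}
Write $N=(N',N_3)$ and $G(k)=k^{-1}(1-k^2)^{-3/2}$. On $\Sigma_\lambda$ we have $\coth\rho\,dA=G(|x|)\sqrt{1-h^2}\,dA_E$ and $G(|x|)\leq(1+C_\lambda t^2)G(|x'|)$. Also,
\[
 2\int_{D_\lambda}\coth\rho\,dA=\int_{\Sigma_\lambda}G(|x'|)\,|N_3|\,dA_E\leq C_\lambda .
\]
Hence
\begin{equation}\label{eq:J}
 J\leq C_\lambda t^2+\int_{\Sigma_\lambda}G(|x|)\bigl(\sqrt{1-h^2}-|N_3|\bigr)\,dA_E .
\end{equation}
Since $h$ is the value of the support function at $N$,
\begin{equation}\label{eq:support}
 h\geq\lambda\tanh a\,|N'|-t .
\end{equation}
We split the integral in \eqref{eq:J} into three parts, using $\sqrt{1-h^2}-|N_3|\leq|N'|^2$ in the first two.

Where $|x'|\leq1/4$, we have $h\leq|N'|/4+t$, so $|N'|\leq Ct$ by \eqref{eq:support}. This part contributes $O(t^2)$.

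Where $|x'|>1/4$ and $|N'|\leq\sqrt t$, the integrand is at most $C_\lambda\sqrt t\,|N'|$. The projections of $\Omega_\lambda$ to the two vertical coordinate planes have Euclidean area at most $2t$, so $\int|N'|\,dA_E\leq8t$. This part contributes $o(t)$.

On the remaining part, \eqref{eq:support} gives $h\geq(\lambda-o(1))|N'|$. By \eqref{eq:klein} and $\sinh^2\rho\leq\lambda^2/(1-\lambda^2)$,
\[
 \frac{\sqrt{1-h^2}-|N_3|}{\sqrt{1-h^2}}\leq\frac{(|N'|^2-h^2)_+}{1-h^2}
 =\cos^2\theta\,\sinh^2\rho\,\Bigl(\frac{|N'|^2}{h^2}-1\Bigr)_+\leq2\cos^2\theta
\]
for large $j$. This part contributes at most $2\int_{\Sigma_\lambda}\coth\rho\cos^2\theta\,dA\leq CQ$.

\emph{Step 4: the volume.}
The largest ball about the origin in the difference body $\Omega-\Omega$ has radius $t$ and touches the boundary at $(0,0,t)$. So $\Omega$ has a vertical chord of length $t$. The length of the vertical chord over $x'$ is a concave function on $D$, and $D\supset\{|x'|\leq\lambda\}$ for large $j$. This length is therefore at least $t(\lambda-|x'|)/2$ for $|x'|\leq\lambda$. It follows that
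\[
 V(\Omega_\lambda)\geq t\,I(\lambda),\qquad I(\lambda)=\frac12\int_{|x'|<\lambda^2}\frac{\lambda^2-|x'|}{(1-|x'|^2)^2}\,dx' .
\]
By \eqref{eq:VJ} and Step 3, $\liminf Q/t\geq I(\lambda)/C$. Since $I(\lambda)\to\infty$ as $\lambda\uparrow1$, the proof is complete.
\end{proof}

\begin{corollary}\label{cor:small}
We have $Q\leq Ce^{-a}$, $t=o(e^{-a})$, and
\begin{equation}\label{eq:balanced}
 \Bigl|\int_0^{2\pi}\artanh(e^{-R})\,e^{i\varphi}\,d\varphi\Bigr|\leq C\sqrt{te^{-a}} .
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{eq:twopi} and \eqref{eq:basic}, $Q\leq2\pi^2e^{-a}+Ct$. Proposition~\ref{prop:width} gives the first two assertions.

Differentiation under the integral shows that the Hessian of $m$ is bounded by $Ce^{-a}$ within distance $1$ of $o$, and that
\[
 \nabla m(o)=\int_0^{2\pi}e^{i\varphi}\int_{R_D}^\infty\frac{d\rho}{\sinh\rho}\,d\varphi
 =2\int_0^{2\pi}\artanh(e^{-R_D})\,e^{i\varphi}\,d\varphi .
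\]
Apply \eqref{eq:center} at distance $\sqrt{te^a}$ from $o$ in the direction of $-\nabla m(o)$. This gives $|\nabla m(o)|\leq C\sqrt{te^{-a}}$. By \eqref{eq:RRD} we have $|e^{-R}-e^{-R_D}|\leq Ct$, so we may replace $R_D$ by $R$.
\end{proof}

\section{The Cauchy--Schwarz inequality on the normal cones}\label{sec:rim}

We now bound the oscillation of the rim. Fix $T>0$. The $o(1)$ terms in this section may depend on $T$.

\begin{pro}\label{prop:rim}
Let $y=\exp\bigl(-\frac12\min\{R,a+T\}\bigr)$. For every Lipschitz function $p$ on $\mathbb S^1$,
\begin{equation}\label{eq:rim}
 \Bigl|\int_0^{2\pi}p'y\,d\varphi\Bigr|\leq\sqrt{\frac Q{4\pi}}\,\Bigl((1+o(1))\|p\|+C_Te^{-a}\|p'\|\Bigr),
\end{equation}
where $o(1)$ does not depend on $p$.
\end{pro}

\subsection{The local structure near the rim}

Divide $\mathbb S^1$ into closed arcs $I$ of equal length $\omega\in[e^{-a},2e^{-a}]$. Put
\[
 \Sigma_*=\Sigma\cap\{a-1\leq\rho\leq a+T\},\qquad\Sigma_I=\Sigma_*\cap\{\varphi\in I\}.
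\]
The sets $\Sigma_I$ have diameter at most $C_T$. On the spheres about $o$, let $n_1$ be the unit vector along the meridians pointing toward the positive $x_3$-axis, and let $n_2$ be the unit vector in the direction of increasing $\varphi$. Where $\theta>0$, define $\vartheta$ by
\[
 \nu=\cos\theta\,\nabla\rho+\sin\theta\,(\cos\vartheta\,n_1+\sin\vartheta\,n_2).
\]
The Klein model is conformal on these spheres, so the Euclidean normal has the same angle $\vartheta$. Let $Z=\{x\in\Sigma_*:\theta>0,\ |\cos\vartheta|\leq1/2\}$.

\begin{lemma}\label{lem:local}
The following hold uniformly in $I$.
\begin{enumerate}
\item The oscillation of $\min\{R,a+T\}$ on $I$ is $o(1)$.
\item On $Z$ we have $\theta=o(1)$.
\item For each continuous function $w\geq0$ on $[0,\pi/2]$,
\[
 \int_{\Sigma_I}e^{-\rho}w(\theta)H\,dA\leq\omega\Bigl(\int_0^{\pi/2}w\,d\theta+o(1)\Bigr).
\]
\end{enumerate}
\end{lemma}

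\begin{proof}
It suffices to verify the assertions along a subsequence of any given sequence of arcs $I_j$. Take $x_j\in P$ with $\rho(x_j)=a-1$ and azimuth in $I_j$. The distance from a point $x$ to $P$ has hyperbolic sine $|x_3|\cosh\rho$. By Corollary~\ref{cor:small}, the part of $\Omega$ within any fixed distance of $x_j$ lies within $o(1)$ of $P$. Also $d(x_j,\Omega)\to0$ and $Q\to0$. Lemma~\ref{lem:limit} shows that the limit at $x_j$ is
\[
 K=P_\infty\cap\{b\leq b_0\},
\]
where $P_\infty$ is the limit of $P$, $b$ is the limit of $\rho-a$, and $b_0\leq\infty$.

Suppose that $R(\varphi_j)\geq a+s$, where $\varphi_j\in I_j$ and $0\leq s\leq T$. Then $\Omega$ has a point with azimuth $\varphi_j$ and $\rho=a+s$, so $s\leq b_0$. Conversely, the convex sets $D$ eventually contain each compact subset of the relative interior of $K$, and $R\geq R_D$. Thus $\min\{R-a,T\}\to\min\{b_0,T\}$ uniformly on $I_j$, which proves (1).

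Limits of outer normals of $\Omega_j$ are outer normals of $K$. These all lie in the span of $\nabla b$ and the normal of $P_\infty$. Hence $\sin\theta\sin\vartheta\to0$ uniformly on $\Sigma_{I_j}$, which proves (2).

The measure $\Phi_1(K)$ is zero if $b_0=\infty$. Otherwise it is arclength on the horocycle $\{b=b_0\}$ times angle on the half circle of normals, on which each $\theta\in(0,\pi/2]$ occurs twice. The arc of the circle of radius $\rho$ in $P$ over $I$ has length $\omega\sinh\rho$, and $e^{-\rho}\sinh\rho\to1/2$. So (3) follows from the weak convergence of $\Phi_1$, which is upper semicontinuous on compact sets.
\end{proof}

By (2) and \eqref{eq:q}, the area of $Z$ is at most $CQ$. Applying (3) to functions $w$ supported near $\theta=0$, we obtain
\begin{equation}\label{eq:zone}
 \int_{Z\cap\Sigma_I}e^{-\rho}(H+1)\,dA=o(\omega),\qquad\int_Z\sin^2\theta\,(\kappa+1)\,dA\leq CQ .
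\end{equation}

\subsection{Proof of Proposition~\ref{prop:rim}}

Define
\[
 A(\theta)=\frac{\theta-\sin\theta\cos\theta}{2\sin^2\theta},\qquad\text{so that}\qquad A'(\theta)=\frac{1-\theta\cot\theta}{\sin^2\theta}.
\]
The function $A$ is $C^1$ and increasing on $[0,\pi/2]$, with $A(0)=0$ and $A(\pi/2)=\pi/4$. On $\Sigma_*$ put
\[
 F=A(\theta)\,\max\{-1,\min\{1,2\cos\vartheta\}\}.
\]
For almost every $\rho\in[a-1,a+T]$, the set $\Gamma_\rho=\Sigma\cap\partial B_\rho(o)$ is a finite union of smooth closed curves on which $\theta>0$. Orient it by $\tau=\cos\vartheta\,n_2-\sin\vartheta\,n_1$, and regard $p$ as a function of the azimuth. Integration by parts gives
\begin{equation}\label{eq:parts}
 \int_{a-1}^{a+T}e^{-\rho/2}\int_{\Gamma_\rho}F\,dp\;d\rho=-\int_{a-1}^{a+T}e^{-\rho/2}\int_{\Gamma_\rho}p\,dF\;d\rho .
\end{equation}
We estimate the two sides separately.

\emph{The left side.}
Both $F$ and $d\varphi(\tau)$ have the sign of $\cos\vartheta$. Hence
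\[
 \int_{\Gamma_\rho}F\,dp=\int_0^{2\pi}p'(\varphi)\sum|F|\,d\varphi,
\]
where the sum is over the points of $\Gamma_\rho$ with azimuth $\varphi$. Put $\delta(\varphi,\rho)=\sum|F|-\frac\pi2\mathbf 1_{\{R(\varphi)>\rho\}}$. We claim that, for almost every $(\varphi,\rho)$,
\begin{equation}\label{eq:delta}
 \delta^2\leq C\sum\cos^2\theta .
\end{equation}

We may assume that $R(\varphi)>\rho$ and that the meridian meets $\Gamma_\rho$ transversally. Its intersection with $\Omega$ consists of finitely many arcs, separated by gaps of total angle at most $Ct$. Call the endpoints of these gaps the inner points. They are all the points in the sum except the highest and the lowest. At an inner point, consider the supporting line of $\Omega$ in the plane of the meridian. Its Euclidean normal makes an angle $\theta'$ with the radius, where $\tan\theta'=\tan\theta_E\,|\cos\vartheta|$. The line cuts off an arc of angle $2\theta'$ from the meridian circle, and this arc lies in the adjacent gap. By \eqref{eq:klein},
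\begin{equation}\label{eq:inner}
 \sum_{\text{inner points}}\tan\theta\,|\cos\vartheta|\leq Ct\cosh\rho=o(1).
\end{equation}
Since $|F|\leq C\theta|\cos\vartheta|$ and $|F|\leq\pi/4$, it follows that $\delta$ is bounded. This proves \eqref{eq:delta} if $\theta\leq\pi/4$ at some point in the sum. Otherwise $|\cos\vartheta|>1/2$ at all these points by Lemma~\ref{lem:local}(2), and \eqref{eq:inner} shows that there are no inner points. Then $\delta=A(\theta_1)+A(\theta_2)-\pi/2$, where $\theta_1,\theta_2$ are the values of $\theta$ at the two remaining points. Now \eqref{eq:delta} follows from $|A(\theta)-\pi/4|\leq C\cos\theta$.

On $\Gamma_\rho$ we have $|d\varphi|\leq Ce^{-a}ds$, and the coarea formula reads $ds\,d\rho=\sin\theta\,dA$. Thus \eqref{eq:delta} and \eqref{eq:q} give $\iint\delta^2\,d\varphi\,d\rho\leq Ce^{-a}Q$. Moreover,
\[
 \int_{a-1}^{a+T}e^{-\rho/2}\,\mathbf 1_{\{R>\rho\}}\,d\rho=2e^{-(a-1)/2}-2y .
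\]
Consequently the left side of \eqref{eq:parts} equals
\begin{equation}\label{eq:left}
 -\pi\int_0^{2\pi}p'y\,d\varphi+O\bigl(e^{-a}\|p'\|\sqrt Q\bigr).
\end{equation}

\emph{The right side.}
By \eqref{eq:du}, $d\theta(\tau)=-\mathrm{II}(e,\tau)$. Convexity gives the Newton-type inequality $\mathrm{II}(e,\tau)^2\leq H\kappa$. The geodesic curvature of $\Gamma_\rho$ in $\partial B_\rho(o)$ is $(\kappa-\coth\rho\cos\theta)/\sin\theta$, and the frame $n_1,n_2$ turns at a bounded rate along $\Gamma_\rho$. Hence $\sin\theta\,|d\vartheta(\tau)|\leq\kappa+C$. Since $A(\theta)\leq C\sin\theta$,
\[
 |dF(\tau)|\leq A'(\theta)\sqrt{H\kappa}+C(\kappa+1)\mathbf 1_Z .
\]
The right side of \eqref{eq:parts} is therefore bounded in absolute value by
\begin{equation}\label{eq:two}
 \int_{\Sigma_*}|p|\,e^{-\rho/2}\sin\theta\,A'(\theta)\sqrt{H\kappa}\,dA+C\int_Z|p|\,e^{-\rho/2}\sin\theta\,(\kappa+1)\,dA .
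\end{equation}

Put $\|p\|_*^2=\omega\sum_I\max_Ip^2$, so that $\|p\|_*\leq\|p\|+\omega\|p'\|$. By the choice of $A$,
\[
 \sin\theta\,A'(\theta)\sqrt{H\kappa}=\sqrt{A'(\theta)H}\cdot\sqrt{(1-\theta\cot\theta)\kappa}.
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:local}(3) with $w=A'$, the first integral in \eqref{eq:two} is at most
\[
 \Bigl(\int_{\Sigma_*}p^2e^{-\rho}A'(\theta)H\,dA\Bigr)^{1/2}\sqrt Q\leq\Bigl(\frac\pi4+o(1)\Bigr)^{1/2}\|p\|_*\sqrt Q .
\]
The second is $o(1)\|p\|_*\sqrt Q$ by the Cauchy--Schwarz inequality and \eqref{eq:zone}. Comparing with \eqref{eq:left} and dividing by $\pi$ gives \eqref{eq:rim}.\qed

\section{Proof of the main theorem}\label{sec:proof}

\subsection{The limiting shape of the rim}

\begin{lemma}\label{lem:shape}
Along a subsequence, $e^aQ\to\beta<\infty$, and the functions $Y_j=e^{(a-R)/2}$ converge uniformly to a positive function $Y\in H^1(\mathbb S^1)$ satisfying
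\begin{equation}\label{eq:Y}
 \max Y=1,\qquad\av{Y^2e^{i\varphi}}=0,\qquad 8\pi^2\av{Y'^2}\leq\beta\leq2\pi^2\av{Y^2}.
\end{equation}
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:small} we may assume that $e^aQ\to\beta$. Fix $T$ and put $Y_j^T=\max\{Y_j,e^{-T/2}\}=e^{a/2}y$. Let $I$ and $I'$ be distinct arcs of the partition, both contained in an arc of length $d$. Apply \eqref{eq:rim} to the function $p$ that vanishes outside that arc and has $p'=(\mathbf 1_I-\mathbf 1_{I'})/\omega$. Since $\|p\|\leq\sqrt d$ and $\omega\|p'\|\leq\sqrt d$, the means of $Y_j^T$ over $I$ and $I'$ differ by at most $C_T\sqrt d$. By Lemma~\ref{lem:local}(1),
\[
 |Y_j^T(\varphi)-Y_j^T(\varphi')|\leq C_T\sqrt{|\varphi-\varphi'|}+o(1)
\]
uniformly. The Arzel\`a--Ascoli argument gives a subsequence along which $Y_j^T$ converges uniformly to a continuous function for every integer $T$. As $|Y_j-Y_j^T|\leq e^{-T/2}$, the functions $Y_j$ converge uniformly to a continuous function $Y\geq0$. By \eqref{eq:RRD} and $t=o(e^{-a})$, we have $\min R=a+o(1)$, so $\max Y=1$.

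For smooth $p$, multiply \eqref{eq:rim} by $e^{a/2}$, let $j\to\infty$, and then let $T\to\infty$. This gives $|\int p'Y\,d\varphi|\leq\sqrt{\beta/4\pi}\,\|p\|$. Hence $Y\in H^1$ and $8\pi^2\av{Y'^2}\leq\beta$. The upper bound for $\beta$ follows from \eqref{eq:twopi} and \eqref{eq:basic}, and the centering condition follows from \eqref{eq:balanced}. Finally, $Y>0$ by Lemma~\ref{lem:circle}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We derive a contradiction from \eqref{eq:counter}. By Lemma~\ref{lem:shape},
\[
 a\leq R\leq a+C
\]
along the subsequence. From here on, constants may depend on $\min Y$. Put $y=e^{-R/2}$. For large $T$ this is the function in Proposition~\ref{prop:rim}.

We first compare $r$ with $R$. On $D$ we have $1-|x'|^2\geq e^{-2a}/C$, while $t^2=o(e^{-2a})$. So the Euclidean cylinder $D\times[-t,t]$, which contains $\Omega$, lies in the Klein ball. Its volume is at most $Cte^{2a}$. By \eqref{eq:klein}, each of its bases has area at most $(1+Ct^2e^{2a})\area(D)$, where $\area(D)\leq Ce^a$. On its lateral surface $h\geq\tanh a$, so that surface has area at most $Cte^{2a}$. The monotonicity of area and the contraction property of the projection now give
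\begin{equation}\label{eq:area}
 e^a/C\leq2\area(D)\leq S\leq2\area(D)+Cte^{2a},\qquad V/S^2\leq Ct .
\end{equation}

Define $r_1\geq a$ by $e^{r_1}=\av{e^R}$. Then $\mathcal D(y)=\av{e^{-R}}-e^{-r_1}$. Since $\area(D)\leq2\pi(\av{\cosh R}-1)$, it follows from \eqref{eq:area} that
\[
 \cosh r\leq\cosh r_1+\tfrac12\mathcal D(y)+Cte^{2a}.
\]
As a function of $\cosh r$, the quantity $e^{-r}$ is convex and decreasing, with derivative $-e^{-r}/\sinh r$. Therefore
\[
 \av{e^{-R}}=e^{-r_1}+\mathcal D(y)\leq e^{-r}+(1+o(1))\,\mathcal D(y)+Ct .
\]
Substituting in \eqref{eq:basic} yields
\[
 \E\geq2\pi^2(1-e^{-r})+Q-(2\pi^2+o(1))\,\mathcal D(y)-Ct .
\]
Together with \eqref{eq:counter}, \eqref{eq:area} and Proposition~\ref{prop:width}, this gives
\begin{equation}\label{eq:QD}
 Q\leq(2\pi^2+o(1))\,\mathcal D(y).
\end{equation}
Multiply by $e^a$ and let $j\to\infty$. By \eqref{eq:Y} we obtain $4\av{Y'^2}\leq\mathcal D(Y)$, so $Y\equiv1$ by Lemma~\ref{lem:circle}.

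Let $y_k$ be the Fourier coefficients of $y$, and put $v=\av{(y-y_0)^2}$. We now know that $y/y_0\to1$ uniformly and that $y_0^2=(1+o(1))e^{-a}$. By \eqref{eq:Dbound},
\begin{equation}\label{eq:Dv}
 \mathcal D(y)\leq(4+o(1))\,v .
\end{equation}
Uniformly in $\varphi$,
\[
 \artanh(y^2)=\artanh(y_0^2)+(2+o(1))\,y_0\,(y-y_0).
\]
Hence \eqref{eq:balanced} gives $|y_1|^2\leq o(1)\,v+Ct$.

Let $y^\sharp=\sum_{|k|\geq2}y_ke^{ik\varphi}$, and let $p$ be its primitive of mean zero. Then $\|p\|\leq\|y^\sharp\|/2$, and \eqref{eq:rim} gives
\[
 \|y^\sharp\|^2=\int_0^{2\pi}p'y\,d\varphi\leq\Bigl(\frac12+o(1)\Bigr)\sqrt{\frac Q{4\pi}}\;\|y^\sharp\| .
\]
Since $v=2|y_1|^2+\|y^\sharp\|^2/2\pi$ and $t=o(Q)$, we conclude that
\[
 v\leq\frac{1+o(1)}{32\pi^2}\,Q .
\]
By \eqref{eq:QD} and \eqref{eq:Dv}, $Q\leq(\frac14+o(1))Q$. This is impossible, because $\theta<\pi/2$ on $\Sigma$ and so $Q>0$. Thus \eqref{eq:main} holds for all sufficiently large $S$.

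It remains to identify the minimizers. Let $S\geq S_0$. By \eqref{eq:disk} and \eqref{eq:main}, the disk of boundary area $S$ is a minimizer and every minimizer has $V=0$. A minimizer is therefore a two-dimensional convex set in a totally geodesic plane. It attains equality in \eqref{eq:planar}, so it is a disk.\qed

\end{document}
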